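\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\He}{He}

\begin{document}
\title{Square roots of central $L$ values of congruent number elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

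\begin{abstract}
Guo, Ye and Yin wrote the central $L$ value of $E_n:y^2=x^3-n^2x$ as an explicit multiple of the squared modulus of a theta value, provided that no prime $p\equiv3\pmod 4$ divides $n$. We obtain such a formula for every square-free $n$ and every odd power of the Hecke character. For the $n$ which they consider, we also determine the theta value itself: after division by a value of the Jacobi theta function, it equals Tunnell's coefficient times an explicit root of unity.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Gauss knew in 1798 that the lemniscate constant $\varpi=2\int_0^1(1-t^4)^{-1/2}\,dt$ satisfies
\[
\sqrt{\varpi/\pi}=1-2e^{-\pi}+2e^{-4\pi}-2e^{-9\pi}+\cdots;
\]
see \cite{Cox}. If $E_n$ denotes the curve $y^2=x^3-n^2x$, then $\varpi=4L(E_1,1)$, so this series extracts a square root of a central $L$ value. Guo, Ye and Yin \cite{GYY} recently found a similar series for each square-free $n$ having no prime factor $p\equiv 3\pmod 4$. Their theorem leaves two questions. What happens for the other $n$, which form a set of density one among the square-free integers? And which square root does the series extract? Our answer to the first question begins with
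\begin{equation}\label{eq:three}
\sqrt{L(E_3,1)/\pi}=(2/3)^{1/4}\left(e^{-\pi/12}-e^{-25\pi/12}-e^{-49\pi/12}+e^{-121\pi/12}+\cdots\right).
\end{equation}

Put $K=\Q(i)$, $\OO=\Z[i]$, $N\alpha=\alpha\bar\alpha$ and $e(x)=e^{2\pi ix}$. Throughout, $n$ is a positive square-free integer with odd part $m$. We write $m=hq$, where $h$ collects the prime factors congruent to $1$ modulo $4$ and $q$ those congruent to $3$, and we let $\omega(q)$ be the number of the latter. Let $\chi_m=\leg{\cdot}{m}$ be the Jacobi symbol and $\chi_{-4}$ the nontrivial character modulo $4$. For $k\ge0$ set
\[
L_k(n,s)=\sum_{\alpha\equiv1\ (2+2i)}\leg{n}{N\alpha}\frac{\alpha^{2k+1}}{(N\alpha)^s}.
\]
This is the $L$-function of the $(2k+1)$-st power of the Hecke character of $E_n$. Its center is $s=k+1$, and $L_0(n,s)=L(E_n,s)$ by \cite[Chapter II]{Ko}. Let $\He_k(x)=(-1)^ke^{x^2/2}(d/dx)^ke^{-x^2/2}$ be the Hermite polynomial, and for a Dirichlet character $\chi$ put
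\[
\theta^{[k]}_\chi(\tau)=\sum_{x\in\Z}\chi(x)\He_k\!\left(x\sqrt{8\pi\im\tau}\right)e(x^2\tau),\qquad
\theta_\chi=\theta_\chi^{[0]},\qquad \theta(\tau)=\sum_{x\in\Z}e(x^2\tau).
\]

The primes dividing $q$ enter through the group $T_q=\{t\in\OO/q\OO:Nt=1\}$. It is the product of the cyclic groups $T_p$ of order $p+1$ for $p\mid q$. Let $\rho:T_q\to\{\pm1\}$ be the product of their characters of order two. Fix $b\in\Z$ and $c\in\OO$ with $b^2\equiv-1\pmod{h^2}$ and $Nc\equiv-1\pmod q$. For each $t\in T_q$ choose an integer $b_t$, and define a CM point $\tau_t$, by
\[
b_t\equiv0\pmod 8,\qquad b_t\equiv b\pmod{h^2},\qquad b_t\equiv\re(ct^2)\pmod q,\qquad
\tau_t=\frac{b_t+i}{2h^2q}.
\]

\begin{theorem}\label{thm:all}
For every positive square-free integer $n$ and every $k\ge0$,
\[
L_k(n,k+1)=\frac{2^{\omega(q)}\,\pi n}{4\sqrt2\,k!\,m^2\sqrt q}\,\left|\Theta_k(n)\right|^2,
\]
where
\[
\Theta_k(n)=2^{-\omega(q)}\sum_{t\in T_q}\rho(t)\cdot
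\begin{cases}
\theta^{[k]}_{\chi_m}(\tau_t),&\text{if }n\equiv 2k+1\pmod4;\\[.5ex]
\theta^{[k]}_{\chi_{-4}\chi_m}(\tau_t/4),&\text{if }n\equiv 2k-1\pmod4;\\[.5ex]
\theta^{[k]}_{\chi_m}(\tau_t+\frac12),&\text{if $n$ is even.}
\end{cases}
\]
In particular, $L(E_n,1)$ and $\Theta_0(n)$ vanish for the same $n$.
\end{theorem}

For $q=1$ and $k=0$ the sum has one term, and we recover \cite[Theorem 1.1]{GYY}. For $n=3$, $k=0$ and $c=1+i$ we obtain \eqref{eq:three}.

To answer the second question, recall Tunnell's forms of weight $3/2$,
\[
\eta(8\tau)\eta(16\tau)\theta(2\tau)=\sum_{j\ge1} a(j)e(j\tau),\qquad
\eta(8\tau)\eta(16\tau)\theta(4\tau)=\sum_{j\ge1} a'(j)e(j\tau).
\]
Using Waldspurger's theorem, he showed \cite[Theorem 3]{Tu} that
\begin{equation}\label{eq:tunnell}
L(E_m,1)=\frac{\varpi\,a(m)^2}{4\sqrt m},\qquad L(E_{2m},1)=\frac{\varpi\,a'(m)^2}{2\sqrt{2m}}.
\end{equation}
Thus the same $L$ value has two square roots of quite different origin. A comparison with \eqref{eq:tunnell} relates only their absolute values. In fact they agree exactly.

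\begin{theorem}\label{thm:sign}
Let $m$ be a product of distinct primes congruent to $1$ modulo $4$. Let $b$ be even with $b^2\equiv-1\pmod{m^2}$, and put $\tau=\frac{b+i}{2m^2}$ and $\tau'=\tau+\frac12$. Then
\[
\frac{\theta_{\chi_m}(\tau)}{\theta(m\tau)}=\leg{b-1}{m}a(m),\qquad
\frac{\theta_{\chi_m}(\tau')}{\theta(m\tau')}=i^{(m-1)/4}\leg{b-1}{m}a'(m).
\]
\end{theorem}

This evaluates every theta value occurring in \cite[Theorem 1.1]{GYY}. For instance, when $m=17$ and $b=38$ the first quotient is $4=-a(17)$, and when $m=5$ and $b=32$ the second is $2i=ia'(5)$. Neither of our proofs uses \eqref{eq:tunnell}. We do not determine the argument of $\Theta_0(n)$ when $q>1$; see Remark~\ref{rem:open}.

Formulas of the shape of Theorem~\ref{thm:all} go back to Rodriguez Villegas \cite{RV} and, in higher weight, to Rodriguez Villegas and Zagier \cite{RVZ}. They combine Hecke's expansion of Eisenstein series with a factorization formula. Rosu \cite{Ro} carried this out for $\Q(\sqrt{-3})$, and Guo, Ye and Yin for $\Q(i)$. Both papers give a trace formula for general twists, but pass from the trace to a square only when the odd primes dividing the twist are split. Yang \cite{Y1} and Rodriguez Villegas and Yang \cite{RVY} explained such formulas by the theta lifting for $U(1)$, and Yang \cite{Y2} constructed the relevant local eigenfunctions at odd primes in the lattice model. Their theory leads one to expect some formula at inert primes too. The point of Theorem~\ref{thm:all} is its closed form, valid without restriction on $n$ or $k$. It rests on Lemma~\ref{lem:inert}, where we use an exponential sum of the kind that appears in Soto-Andrade's spherical functions \cite{SA}.

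We know of no earlier result like Theorem~\ref{thm:sign}. Its proof uses a form of weight one which is a theta series for both $\Q(i)$ and $\Q(\sqrt{-m})$, a phenomenon first observed by Hecke \cite{He}. At a suitable CM point the first description factors into unary theta values, while each term of the second is a theta constant of $(\CC/\OO)^2$. Theta constants of this kind were studied for prime discriminants by Pacetti \cite{Pa} and by Hopkins \cite{Ho}, who related them to ternary forms up to undetermined signs. We compute the signs in our setting by a trace calculation in the spirit of Shintani's theory of primitive theta functions (see \cite{MS}).

Section~\ref{sec:eis} turns the central value into a rapidly convergent sum over $\OO$. Section~\ref{sec:fac} contains a factorization lemma and the local computations which go with it, and Theorem~\ref{thm:all} is deduced in Section~\ref{sec:square}. The theta constants of $(\CC/\OO)^2$ are treated in Section~\ref{sec:gauss}, and Theorem~\ref{thm:sign} is proved in Section~\ref{sec:root}. In Section~\ref{sec:zeros} we express the orders of the mock Heegner zeros of \cite{GYY} in terms of central values.

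\section{Eisenstein series and the central values}\label{sec:eis}

We write $[\,\cdot\,]$ for the indicator of a condition. Inside a function on $\Z/M\Z$ with $M$ odd, division by $2$ is understood modulo $M$. For $p\mid m$ let $\psi_p$ be the additive character modulo $p$ determined by $e(x/m)=\prod_{p\mid m}\psi_p(x)$. Define
\[
\kappa_p(y)=\sum_{t\bmod p}\chi_p(1+t^2)\psi_p(ty),\qquad
R_m(\beta)=\prod_{p\mid m}\Bigl(\kappa_p(N\beta/2)+\chi_{-4}(p)\,p\,[\,p\mid\beta\,]\Bigr)
\]
for $\beta\in\OO$. The function $\kappa_p$ is even, and $\kappa_p(0)=-1$. We also need the Laguerre function
\[
W_k(y)=e^{-\pi y}\sum_{j=0}^k\binom kj\frac{(-2\pi y)^j}{j!}.
\]

\begin{proposition}\label{prop:eis}
One has
\[
L_k(n,k+1)=\frac{\pi\chi_{-4}(m)}{4m}\sum_{\beta\in\OO}(-1)^{nN\beta}R_m(\beta)\,W_k(N\beta/m).
\]
\end{proposition}

\begin{proof}
The elements congruent to $1$ modulo $2+2i$ are the $d+2ji$ with $\chi_{-4}(d)(-1)^j=1$. For odd $d$ we have $\leg{2}{d^2+4j^2}=(-1)^j$ and $\leg{m}{d^2+4j^2}=\chi_m(d^2+4j^2)$. Hence
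\[
L_k(n,s)=\frac12\sum_{j,d\in\Z}(-1)^{nj}\chi_{-4}(d)\chi_m(d^2+4j^2)\frac{(d-2ji)^{2k+1}}{(d^2+4j^2)^s}.
\]
At $s=k+1$ the terms with $j=0$ give $\frac\pi4\prod_{p\mid m}(1-\chi_{-4}(p)/p)$, which is the term $\beta=0$ of the proposition. The remaining terms are invariant under $(j,d)\mapsto(-j,-d)$, so we take $j>0$ and drop the factor $\frac12$.

Apply Poisson summation to $d$ in residue classes modulo $4m$. The finite Fourier transform is
\[
\sum_{d\bmod 4m}\chi_{-4}(d)\chi_m(d^2+4j^2)\,e\Bigl(\frac{dr}{4m}\Bigr)
=2i\chi_{-4}(mr)\prod_{p\mid m}\Bigl(\kappa_p(jr/2)+p\,[\,p\mid j,\ p\mid r\,]\Bigr).
\]
Indeed, the factor at $p$ is $\sum_d\chi_p(d^2+4j^2)\psi_p(dr/4)$. For $p\nmid j$ one substitutes $d=2jt$, and for $p\mid j$ the factor equals $p\,[\,p\mid r\,]-1$. In particular the frequency $r=0$ is absent.

For $\xi\ne0$ and $y>0$, the Fourier transform at $\xi$ of $x\mapsto(x-iy)^{2k+1}(x^2+y^2)^{-s}$ is entire in $s$ and decays exponentially in $|\xi|y$, locally uniformly in $s$. So we may put $s=k+1$ term by term, as in Hecke's trick. By the residue theorem,
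\[
\int_\R\frac{(x-iy)^k}{(x+iy)^{k+1}}\,e(-\xi x)\,dx=-2\pi i\,[\,\xi>0\,]\,W_k(2\xi y).
\]
Taking $y=2j$ and $\xi=r/4m$, we see that the terms with $j\ne0$ contribute
\[
\frac{\pi\chi_{-4}(m)}{m}\sum_{j,r>0}(-1)^{njr}\chi_{-4}(r)\,W_k(jr/m)\prod_{p\mid m}\Bigl(\kappa_p(jr/2)+p\,[\,p\mid j,\ p\mid r\,]\Bigr).
\]
For $D\mid m$ and $l>0$, Jacobi's two-square theorem gives
\[
\sum_{jr=l,\ D\mid j,\ D\mid r}\chi_{-4}(r)=\tfrac14\chi_{-4}(D)\,\#\{\beta\in D\OO:N\beta=l\}.
\]
Expanding the product over $p$ finishes the proof.
\end{proof}

\section{Factorization lemma}\label{sec:fac}

Let $M$ be odd, let $\psi$ be a faithful character of $\Z/M\Z$, and let $\phi:\Z/M\Z\to\CC$. For $u,v\in\Z$ put
\[
A_\phi(u+iv)=\sum_{x\bmod M}\phi(x+u/2)\,\overline{\phi(x-u/2)}\,\psi(vx).
\]
The Hermite function $H_k(x)=2^{1/4}(k!)^{-1/2}\He_k(2\sqrt\pi x)e^{-\pi x^2}$ satisfies the classical identity \cite[\S1.9]{Fo}
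\begin{equation}\label{eq:laguerre}
\int_\R H_k(x+u/2)H_k(x-u/2)\,e(vx)\,dx=W_k\Bigl(\frac{u^2+v^2}2\Bigr)\qquad(u,v\in\R).
\end{equation}
The next lemma is a version, with arbitrary periodic coefficients, of the factorization formula of \cite{RVZ}.

\begin{lemma}\label{lem:fac}
Take $\psi(x)=e(x/M)$. For $\sigma,\sigma'\in\{0,1\}$ let
\[
S_{\sigma\sigma'}=\sum_{x\in\Z}(-1)^{\sigma'x}\phi(x)H_k\Bigl(\frac{x+\sigma M/2}{\sqrt M}\Bigr).
\]
Then
\[
|S_{\sigma\sigma'}|^2=\frac1{\sqrt M}\sum_{u,v\in\Z}(-1)^{uv+\sigma v+\sigma'u}A_\phi(u+iv)\,W_k\Bigl(\frac{u^2+v^2}{2M}\Bigr).
\]
\end{lemma}

\begin{proof}
Write the two summation variables in $|S_{\sigma\sigma'}|^2$ as $x+u$ and $x$. The inverse of $2$ modulo $M$ is $(M+1)/2$, so Fourier inversion gives
\[
\phi(x+u)\overline{\phi(x)}=\frac1M\sum_{v\bmod M}A_\phi(u+iv)(-1)^{uv}e\Bigl(-\frac{v(2x+u)}{2M}\Bigr).
\]
Poisson summation in $x$ replaces $\sum_{v\bmod M}\sum_{x\in\Z}$ by $\sum_{v\in\Z}\int_\R dx$. In the integral substitute $x=\sqrt M\,y-u/2-\sigma M/2$, which produces the factor $(-1)^{\sigma v}\sqrt M$, and apply \eqref{eq:laguerre}.
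\end{proof}

We now look for $\phi$ such that $A_\phi$ is essentially $R_m$. This is a local problem, and it is easy at a split prime.

\begin{lemma}\label{lem:split}
Let $p\equiv1\pmod4$, $M=p^2$, $b^2\equiv-1\pmod{p^2}$ and $\mathfrak p=(p,b+i)$. Let $\phi(x)=\chi_p(x)\psi(bx^2/2)$. Then $A_\phi(\alpha)=0$ for $\alpha\notin\mathfrak p$, while for $\alpha\in\mathfrak p$,
\[
A_\phi(\alpha)=p\Bigl(\sum_{t\bmod p}\chi_p(1+t^2)\psi(tN\alpha/4)+p\,[\,\alpha\in p\mathfrak p\,]\Bigr).
\]
\end{lemma}

\begin{proof}
For $\alpha=u+iv$ we have $A_\phi(\alpha)=\sum_{x\bmod p^2}\chi_p(x^2-u^2/4)\psi((bu+v)x)$. This vanishes unless $p\mid bu+v$, that is, unless $\alpha\in\mathfrak p$. In that case it is $p$ times the same sum taken modulo $p$. If $p\nmid u$, substitute $x=-but/2$ and use
\[
N\alpha\equiv(v+bu)(v-bu)\equiv-2bu(bu+v)\pmod{p^2}.
\]
If $p\mid u$, then $p\mid\alpha$, and the sum modulo $p$ is $p\,[\,p^2\mid bu+v\,]-1$, as required.
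\end{proof}

\begin{lemma}\label{lem:inert}
Let $M=p\equiv3\pmod4$, let $Nc\equiv-1\pmod p$, and let
\[
\phi(x)=\frac{\chi_p(x)}2\sum_{t\in T_p}\rho(t)\,\psi\bigl(\re(ct^2)x^2/2\bigr).
\]
Then for all $\alpha\in\OO$,
\[
A_\phi(\alpha)=-\frac p2\Bigl(\sum_{t\bmod p}\chi_p(1+t^2)\psi(tN\alpha/4)-p\,[\,p\mid\alpha\,]\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_p$, $T=T_p$ and $\F_{p^2}=\OO/p\OO$. Let $\gs=\sum_x\chi(x)\psi(x)$, so that $\gs^2=-p$. We have $\rho(w/\bar w)=\chi(Nw)$ for $w\in\F_{p^2}^\times$, and $\rho(-1)=1$.

\emph{Step 1: the norm of $\phi$.} Let $B(z)=\frac12\sum_t\rho(t)\psi(\re(ct^2)z/2)$ for $z\in\F_p$. Since $B(0)=0$, $B(-z)=\overline{B(z)}$ and $\chi(-1)=-1$,
\[
\|\phi\|^2:=\sum_x|\phi(x)|^2=\sum_z|B(z)|^2=\frac p4\sum_{\re(ct^2)=\re(ct'^2)}\rho(tt').
\]
The condition means that $ct^2$ equals $ct'^2$ or its conjugate. The second alternative is impossible, because $\rho(c/\bar c)=\chi(-1)=-1$. So $t'=\pm t$, and $\|\phi\|^2=p(p+1)/2$.

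\emph{Step 2: a Sali\'e sum.} Put $J(w)=\sum_t\rho(t)\psi(\re(tw))$. For $w\neq0$ we have $J(w)=J(\bar w)=\chi(Nw)J(w)$, so $J(w)=0$ if $Nw$ is not a square. For $t\ne-1$ the relation $t=(1+t)/(1+\bar t)$ gives $\rho(t)=\chi(2+2\re t)$. There are $1+\chi(1-z^2)$ elements of $T$ with real part $z$, and it follows that $\sum_{\re t=z}\rho(t)=\chi(2+2z)+\chi(2-2z)$ for all $z\in\F_p$. Therefore
\[
J(x)=\chi(2x)\,\gs\,\bigl(\psi(-x)-\psi(x)\bigr)\qquad(x\in\F_p).
\]
Suppose that $F:\F_{p^2}\to\CC$ satisfies $F(tw)=\rho(t)F(w)$ for $t\in T$. Then $F$ is even and $F(0)=0$. A nonzero element of square norm can be written as $xt$, with $x\in\F_p^\times$ and $t\in T$, in exactly two ways. Averaging over $T$, we get for $y\in\F_p$
\begin{equation}\label{eq:salie}
\sum_{w}F(w)\psi(y\re w)=\frac12\sum_{x\in\F_p}F(x)J(xy)=-\chi(2y)\,\gs\sum_{x\in\F_p}\chi(x)F(x)\psi(xy).
\end{equation}

\emph{Step 3: $\phi$ is an eigenfunction.} We claim that if $r,\sigma\in\F_p$ satisfy $\sigma^2=1+r^2$, then
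\begin{equation}\label{eq:eigen}
\sum_x\phi(x)\,\psi\bigl(r(x^2+y^2)/2+\sigma xy\bigr)=-\chi(2\sigma)\,\gs\,\phi(y).
\end{equation}
Since $\phi$ is odd, we may assume that $y\neq0$. Let $f(w)=\frac12\sum_t\rho(t)\psi(\re(ct^2w^2)/2)$, so that $\phi=\chi f$ on $\F_p$. Identify $\F_{p^2}$ with $\F_p^2$. The symmetric matrix $C$ of the quadratic form $\re(cw^2)$ has trace $0$ and square $-1$. Hence $r+C$ has determinant $\sigma^2\ne0$ and inverse $(r-C)/\sigma^2$. Completing the square gives
\[
\sum_w\psi\bigl((rNw+\re(cw^2))/2+\sigma y\re(\bar tw)\bigr)=\gs^2\,\psi\bigl((\re(ct^2)-r)y^2/2\bigr).
\]
Replace $w$ by $tw$, multiply by $\rho(t)/2$ and sum over $t$. With $F(w)=f(w)\psi(rNw/2)$ the result is $\sum_wF(w)\psi(\sigma y\re w)=\gs^2\psi(-ry^2/2)f(y)$. Comparison with \eqref{eq:salie} proves \eqref{eq:eigen}.

\emph{Step 4: the function $A_\phi$.} Let $t\in\F_p^\times$, $r=(t-t^{-1})/2$ and $\sigma=-(t+t^{-1})/2$. Summing first over $v=\im\alpha$, and then using \eqref{eq:eigen}, we find
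\begin{align*}
\sum_{\alpha\bmod p}A_\phi(\alpha)\psi(tN\alpha/4)
&=\chi(t)\,\gs\sum_{x,y}\phi(x)\overline{\phi(y)}\,\psi\bigl(r(x^2+y^2)/2+\sigma xy\bigr)\\
&=-p\,\chi(1+t^2)\,\|\phi\|^2.
\end{align*}
The outer terms are also equal for $t=0$, because $\phi$ is odd. Put $\kappa(y)=\sum_t\chi(1+t^2)\psi(ty)$. By Fourier inversion, the mean of $A_\phi$ on the circle $N\alpha=j\ne0$ is $\mu_j=-\|\phi\|^2\kappa(j/4)/(p+1)$. Parseval's identity gives $\sum_{j\ne0}|\kappa(j)|^2=p^2-1$ and $\sum_\alpha|A_\phi(\alpha)|^2=p\|\phi\|^4$. As $A_\phi(0)=\|\phi\|^2$, we obtain
\[
\sum_{j\ne0}(p+1)|\mu_j|^2=(p-1)\|\phi\|^4=\sum_{\alpha\ne0}|A_\phi(\alpha)|^2.
\]
So $A_\phi$ equals its mean on every circle, and Step 1 completes the proof.
\end{proof}

\section{The central values as squares}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $M=h^2q$, $\psi(x)=e(x/M)$ and
\[
\phi(x)=2^{-\omega(q)}\chi_m(x)\sum_{t\in T_q}\rho(t)\,e\Bigl(\frac{b_tx^2}{2M}\Bigr).
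\]
By the Chinese remainder theorem, $\phi$ is the product of the functions in Lemmas~\ref{lem:split} and~\ref{lem:inert}, formed with the local components of $\psi$, and $A_\phi$ factors in the same way. Let $\delta$ generate the ideal $(h,b+i)$, which has norm $h$. Then $A_\phi$ is supported on $\delta\OO$ and satisfies $A_\phi(i\alpha)=A_\phi(\alpha)$. Since $\psi(hx)=e(x/m)$, the two lemmas give
\[
A_\phi\bigl((1+i)\delta\beta\bigr)=2^{-\omega(q)}\,m\,\chi_{-4}(m)\,R_m(\beta).
\]

Let $\Sigma=|S_{00}|^2+|S_{11}|^2$ if $n$ is odd, and $\Sigma=|S_{01}|^2+|S_{10}|^2$ if $n$ is even. When Lemma~\ref{lem:fac} is applied to $\Sigma$, the terms with $u\not\equiv v\pmod2$ cancel. In the other nonzero terms $u+iv=(1+i)\delta\beta$, with $u\equiv v\equiv N\beta\pmod 2$ and $(u^2+v^2)/2M=N\beta/m$. Thus
\[
\Sigma=2^{1-\omega(q)}\sqrt q\,\chi_{-4}(m)\sum_{\beta\in\OO}(-1)^{nN\beta}R_m(\beta)W_k(N\beta/m),
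\]
and Proposition~\ref{prop:eis} yields
\begin{equation}\label{eq:Sigma}
L_k(n,k+1)=\frac{2^{\omega(q)}\pi}{8m\sqrt q}\,\Sigma.
\end{equation}

Up to the factor $\pm2^{1/4}(k!)^{-1/2}$, the numbers $S_{00}$, $S_{11}$ and $S_{01}$ are the three expressions in the definition of $\Theta_k(n)$, in this order. For $S_{11}$ this is seen by taking $2x+M$ as the summation variable and using $8\mid b_t$. Now $\theta_\chi^{[k]}$ vanishes identically unless $\chi(-1)=(-1)^k$. So for odd $n$ only the expression selected in the theorem contributes to $\Sigma$. For even $n$, the substitution $u+iv\mapsto i(u+iv)$ in Lemma~\ref{lem:fac} shows that $|S_{10}|=|S_{01}|$. In all cases $\Sigma=\sqrt2\,(n/m)\,|\Theta_k(n)|^2/k!$, and the theorem follows from \eqref{eq:Sigma}.
\end{proof}

\section{Theta functions of Gaussian lattices}\label{sec:gauss}

Let $g\in\{1,2\}$ and $\Lambda=\OO^g\subset\CC^g$. Put $(z,w)=\sum z_j\bar w_j$ and $E(z,w)=\im(z,w)$; by the norm of $w$ we mean $|w|^2$. For $w\in\Lambda$ let $\varepsilon(w)=(-1)^{\sum\re w_j\im w_j}$. Then
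\begin{equation}\label{eq:eps}
\varepsilon(w+w')=\varepsilon(w)\varepsilon(w')(-1)^{E(w,w')},\qquad
\varepsilon(w)=\chi_{-4}(|w|^2)\ \text{ if $|w|^2$ is odd}.
\end{equation}
The lattice $\Lambda$ acts on functions by $U_wf(z)=\varepsilon(w)e^{-\pi iE(z,w)}f(z+w)$. The invariant functions $f$ for which $e^{\pi|z|^2/2}f(z)$ is entire form a line \cite[\S II.1]{Mu}, spanned by
\[
\vartheta(x+iy)=e^{\pi i(x,y)}\sum_{j\in\Z^g}e^{-\pi|j+y|^2+2\pi i(j,x)}\qquad(x,y\in\R^g).
\]
It follows that $\vartheta(iz)=\vartheta(z)$. Also $\vartheta(z_1,z_2)=\vartheta(z_1)\vartheta(z_2)$. For $g=1$ put
\[
\vartheta_0=\vartheta(0)=\theta(i/2),\qquad
\vartheta_1=\vartheta(1/2)=\theta\bigl((1+i)/2\bigr)=\sum_{y\in\Z+1/2}e^{-\pi y^2}.
\]
Classically $\vartheta_0^2=\sqrt2\,\vartheta_1^2$. Invariance under $\Lambda$ and under $i$ gives
\begin{equation}\label{eq:half}
\vartheta(\gamma/2)=
\begin{cases}
e(-\im(\gamma^2)/16)\,\vartheta_1,&\text{if }\gamma\equiv1\pmod2;\\
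e(\im(\gamma^2)/16)\,\vartheta_1,&\text{if }\gamma\equiv i\pmod2.
\end{cases}
\end{equation}

Let $P\subset\Lambda$ be a subgroup of rank $g$ on which $E$ vanishes. We write $P^*$ for its dual lattice in $\R P$, and $I(P)$ for the mean value of $\vartheta$ on $\R P$.

\begin{lemma}\label{lem:exp}
Suppose that $\Lambda=P\oplus(b+i)P^*$ for an integer $b$, and that both summands are generated by vectors of norm $1$ modulo $4$. Then for $\xi,\eta\in\R P$,
\[
\vartheta\bigl(\xi+(b+i)\eta\bigr)=I(P)\,e^{-\pi i(\xi,\eta)}\sum_{y\in P^*+\eta}e^{\pi i(b+i)|y|^2+2\pi i(\xi,y)}.
\]
Moreover $I(P)^2\det P$ is a root of unity, where $\det P\in\OO$ is the determinant of a basis of $P$.
\end{lemma}

\begin{proof}
By \eqref{eq:eps}, $\varepsilon$ is trivial on both summands. The function multiplying $I(P)$ is invariant under $U_w$ for $w$ in either summand, and it becomes entire after multiplication by $e^{\pi|z|^2/2}$. So it is proportional to $\vartheta$. Its mean on $\R P$ is $1$, which proves the formula. This formula is the functional equation of Riemann's theta function for a change of symplectic basis of $\Lambda$. The constant in that equation is an eighth root of unity times $(\det P)^{-1/2}$; see \cite[\S II.5]{Mu}.
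\end{proof}

If $g=1$ and $\gamma\equiv1\pmod2$ is not divisible by any rational prime, the lemma applies to $P=\Z\gamma$, $P^*=\Z\bar\gamma^{-1}$ and any even $b$ with $\gamma\mid b-i$. We then write $I(\gamma)$ for $I(P)$. A symbol $\leg{\alpha}{\gamma}$ with Gaussian denominator denotes the quadratic residue symbol of $\OO$.

\begin{lemma}\label{lem:one}
Let $\nu\equiv\lambda\equiv1\pmod2$, where no rational prime divides $\nu$, and $\ell=N\lambda$ is a prime not dividing $N\nu$. Then
\[
I(\nu)^2=\frac{\chi_{-4}(\re\nu)}{\nu},\qquad I(\lambda\nu)=\leg{\bar\nu}{\lambda}I(\lambda)I(\nu).
\]
\end{lemma}

\begin{proof}
We may assume that $\nu=r+si$ with $r>0$. Choose an even $b'$ with $\lambda\mid b'-i$. Lemma~\ref{lem:exp} for $\Z\lambda$ gives, for real $v$,
\[
\vartheta(i\lambda\nu v/r)=I(\lambda)\sum_{j\in\Z}e\Bigl(\frac{uj^2}{r\ell}\Bigr)e^{-\pi\ell(\nu/r)(v+j/\ell)^2},\qquad u=\frac{b'r+s}2.
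\]
We have $u\equiv s/2\pmod r$ and $2u\equiv i\bar\nu\pmod\lambda$, so $u$ is prime to $r\ell$. Take the mean over $v$ and evaluate the quadratic Gauss sum modulo $r\ell$. With $\epsilon_r=1$ or $i$ according as $r\equiv1$ or $3\pmod4$, we get
\[
I(\lambda\nu)=I(\lambda)\leg u\ell\leg{s/2}r\epsilon_r\,\nu^{-1/2}.
\]
The same computation with $\lambda=1$ gives $I(\nu)=\leg{s/2}r\epsilon_r\nu^{-1/2}$. Finally $\leg u\ell=\leg{\bar\nu}\lambda$, because $2i$ is a square.
\end{proof}

From here to the end of Section~\ref{sec:root}, let $m$ and $b$ be as in Theorem~\ref{thm:sign}. That theorem is trivial for $m=1$ and depends only on $b$ modulo $2m^2$, so we assume that $m>1$ and $8\mid b$. Let
\[
\nu=r+si,\qquad r\equiv1\pmod4,\quad s\equiv0\pmod 2,
\]
generate the ideal $(m,b-i)$, so that $N\nu=m$. By Lemma~\ref{lem:exp} and \eqref{eq:half},
\begin{equation}\label{eq:denom}
\theta(m\tau)=\frac{\vartheta_0}{I(\nu)},\qquad\theta(m\tau')=\frac{\vartheta(\nu/2)}{I(\nu)}=\frac{e(-s/8)\,\vartheta_1}{I(\nu)}.
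\end{equation}

Now take $g=2$, with standard basis $e_1,e_2$. Let $\PP$ be the set of lattices $P=\Z x+\Z y\subset\Lambda$ with
\[
E(x,y)=0,\qquad\det(x,y)=\nu,\qquad x\equiv e_1,\quad y\equiv e_2\pmod{2\Lambda}.
\]
We call such a basis \emph{adapted}. The coset $P_1=x+2P$ depends only on $P$, and each of its primitive vectors is the first member of an adapted basis. Since $\nu\Lambda\subset\OO P$, we have $\bar\nu P^*\subset\Lambda$. So $P\oplus(b+i)P^*$ is contained in $\Lambda$, and equals $\Lambda$ because $E$ is unimodular on it. If $x^*,y^*$ is the dual basis, then
\begin{equation}\label{eq:sim}
x\mapsto y^*,\qquad y\mapsto-x^*
\end{equation}
defines a bijection $P\to P^*$ which divides norms by $m$. As $(b^2+1)/m\equiv1\pmod4$, Lemma~\ref{lem:exp} applies to every $P\in\PP$.

The next lemma is a case of the classical correspondence between planes in four-space and pairs of ternary vectors; compare \cite{AEW}. Let
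\[
\VV=\{(X,Y,Z)\in\Z^3:X^2+Y^2+Z^2=m,\ X\equiv1,\ Z\equiv0\pmod4\}.
\]
Reduction modulo $8$ shows that $Y\equiv s\pmod4$ on $\VV$.

\begin{lemma}\label{lem:plucker}
There is a bijection $P\mapsto(X,Y,Z)$ from $\PP$ to $\VV$ with the following property. If $x,y$ is an adapted basis, $x=(a_1+ia_2,a_3+ia_4)$ and $x+y=(c_1+ic_2,c_3+ic_4)$, then
\[
2a_2\equiv s+Y,\qquad 2a_4\equiv Z,\qquad c_1c_2+c_3c_4\equiv\pm(s+Z)\pmod8.
\]
\end{lemma}

\begin{proof}
Let $p_{jk}$ be the Pl\"ucker coordinates of $x\wedge y$ in these real coordinates. The conditions $E(x,y)=0$ and $\det(x,y)=\nu$ read $p_{12}+p_{34}=0$, $p_{13}-p_{24}=r$ and $p_{14}+p_{23}=s$. So we can write
\[
p_{13}=\frac{X+r}2,\quad p_{24}=\frac{X-r}2,\quad p_{23}=\frac{s+Y}2,\quad p_{14}=\frac{s-Y}2,\quad p_{34}=-p_{12}=\frac Z2.
\]
The Pl\"ucker relation becomes $X^2+Y^2+Z^2=m$. The $p_{jk}$ are coprime because $r$ and $s$ are, so they determine a unique primitive oriented lattice. It has a basis congruent to $e_1,e_2$ modulo $2$ if and only if $p_{13}$ is the only odd coordinate, that is, if and only if $(X,Y,Z)\in\VV$.

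Every vector $(u_1+iu_2,u_3+iu_4)$ of $P$ satisfies
\[
p_{13}u_2=p_{23}u_1+p_{12}u_3,\qquad p_{13}u_4=p_{12}u_1+p_{14}u_3.
\]
For $x$ this gives $a_2\equiv p_{23}$ and $a_4\equiv p_{12}\pmod4$. For $x+y$ it gives
\[
p_{13}(c_1c_2+c_3c_4)=p_{23}c_1^2+2p_{12}c_1c_3+p_{14}c_3^2\equiv s+Z\pmod 8.
\]
Since $p_{13}$ is odd and $s+Z$ is even, the lemma follows.
\end{proof}

The following evaluation is the heart of the proof of Theorem~\ref{thm:sign}.

\begin{proposition}\label{prop:mult}
Let $P\in\PP$ have an adapted basis $x,y$ such that $\ell=|x|^2$ is a prime not dividing $m$. Write $\ell=N\lambda$, where $\lambda=l_1+il_2$ and $l_1\equiv1\pmod4$. Then, in the notation of Lemma~\ref{lem:plucker},
\[
I(P)=(-1)^{a_2/2}\leg{\bar\nu}\lambda I(\nu).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one constant.} Let $A=\left(\begin{smallmatrix}\bar x_1&\bar x_2\\-x_2&x_1\end{smallmatrix}\right)$. It has determinant $\ell$ and trace $2a_1$, and $A/\bar\lambda$ is unitary. Moreover $Ax=\ell e_1$ and $Ay=(y,x)e_1+\nu e_2$. So $\Lambda_1=\{w\in\Lambda:Aw\in\bar\lambda\Lambda\}$ has index $\ell$ in $\Lambda$, and $y$ generates the quotient.

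By \eqref{eq:eps} we have $\varepsilon(Aw)=\varepsilon(\bar\lambda w)$ for $w=e_j,ie_j$, hence for all $w\in\Lambda$. Thus the quadratic character $\varepsilon(Aw/\bar\lambda)\varepsilon(w)$ of $\Lambda_1$ is trivial on the subgroup $\bar\lambda\Lambda$ of odd index, and so it is trivial. Consequently $\vartheta'(z)=\vartheta(Az/\bar\lambda)$ is invariant under $\Lambda_1$, and
\begin{equation}\label{eq:C}
\sum_{j\bmod\ell}U_{jy}\vartheta'=C\vartheta
\end{equation}
for a constant $C$. On $\R P$ the operators $U_{jy}$ act by translation, and $A/\bar\lambda$ maps $\R P$ onto $\R\lambda\times\R\lambda\nu$. Taking means on $\R P$ and using Lemma~\ref{lem:one}, we get
\[
C\,I(P)=\ell\,I(\lambda)I(\lambda\nu)=\bar\lambda\leg{\bar\nu}\lambda I(\nu).
\]
By Lemma~\ref{lem:exp}, $\zeta=C/\bar\lambda$ is a root of unity. We must show that $\zeta=(-1)^{a_2/2}$.

\emph{Step 2: a trace formula.} Write $\langle\,\cdot\,\rangle$ for the mean over $\CC^2$ of a function which is periodic under some lattice. Put $\mu=i\bar\lambda=l_2+il_1$. Pairing \eqref{eq:C} with $\vartheta$ gives
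\[
C\,\langle|\vartheta|^2\rangle=\ell\,\langle\vartheta'\overline\vartheta\rangle=\ell\,\bigl\langle\vartheta(Az)\overline{\vartheta(\mu z)}\bigr\rangle.
\]
Let $\Phi(z,z')=\exp(\pi iE(z,z')-\pi|z-z'|^2/2)$ be the normalized reproducing kernel of the Fock space \cite[\S1.6]{Fo}. Then
\[
\frac{\vartheta(z)\overline{\vartheta(z')}}{\langle|\vartheta|^2\rangle}=\sum_{w\in\Lambda}\varepsilon(w)e^{-\pi iE(z,w)}\Phi(z+w,z').
\]
Indeed, the right side is a multiple of $\vartheta(z)$, and its integral against $\overline{\vartheta(z)}$ over $\CC^2/\Lambda$ unfolds to $\int\Phi(z,z')\overline{\vartheta(z)}\,dz=\overline{\vartheta(z')}$.

Put $d=a_1-l_2$, an odd integer. Then $\det(\mu-A)=-2\mu d\ne0$. Replace $(z,z')$ by $(Az,\mu z)$, and write $w=(\mu-A)z_0$. Since $A$ and $\mu$ both multiply $E$ by $\ell$, the term belonging to $w$ equals
\[
f(z_0)\,\Phi\bigl(A(z-z_0),\mu(z-z_0)\bigr),\qquad\text{where}\quad f(z_0)=\varepsilon\bigl((\mu-A)z_0\bigr)e^{-\pi iE(Az_0,\mu z_0)}.
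\]
Adding $u\in\Lambda$ to $z_0$ multiplies each of the two factors of $f$ by $(-1)^{E(w,\mu u)+E(w,Au)+E(Au,\mu u)}$; here we use $\varepsilon(Au)=\varepsilon(\mu u)$. So $f$ is a function on the group $\Gamma=(\mu-A)^{-1}\Lambda/\Lambda$ of order $4\ell d^2$. Let $G=\sum_\Gamma f$. We have
\[
\int_{\CC^2}\Phi(Az,\mu z)\,dz=\int_{\CC^2}e^{-\pi((\ell-\bar\mu A)z,z)}\,dz=\frac1{\det(\ell-\bar\mu A)}=\frac1{2i\ell\lambda d}.
\]
Unfolding the mean, we obtain $C=G/(2i\lambda d)$, that is,
\begin{equation}\label{eq:trace}
2i\ell d\,\zeta=G.
\end{equation}

\emph{Step 3: the Gauss sum modulo $4$.} The quotient $f(z+z')/f(z)f(z')$ is bimultiplicative. Hence $G=G_2G'$, where $G_2$ and $G'$ are the sums over the $2$-part and the odd part of $\Gamma$. Multiplication by $i$ preserves $f$, and its orbits on the nonzero elements of the odd part have length $4$. Therefore $G'\equiv1\pmod4$ in the ring of algebraic integers.

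Since $\mu-A\equiv1+i\pmod2$, the $2$-part consists of the points $z_0=u/(1+i)$ with $u\in\{0,e_1,e_2,e_1+e_2\}$. For the three nonzero $u$, the values of $(Au,u)$ are $a_1-ia_2$, $a_1+ia_2$ and $2a_1-2ia_4$. Hence $e^{-\pi iE(Az_0,\mu z_0)}=i^{a_1|u|^2}$. The vectors $w_j=(\mu-A)e_j/(1+i)$ satisfy
\[
|w_j|^2=\ell-l_2a_1\pm l_1a_2\equiv1+l_2+a_2\pmod4,\qquad E(w_1,w_2)=-l_1a_3\equiv0\pmod2.
\]
By \eqref{eq:eps}, $\varepsilon(w_1)=\varepsilon(w_2)=(-1)^{(l_2+a_2)/2}$ and $\varepsilon(w_1+w_2)=1$. So
\[
G_2=1+2(-1)^{(l_2+a_2)/2}\,i^{a_1}-1=2i\,\chi_{-4}(d)\,(-1)^{a_2/2}.
\]
As $\ell d\chi_{-4}(d)\equiv1\pmod4$, equation \eqref{eq:trace} gives $(-1)^{a_2/2}\zeta\equiv1\pmod4$. A root of unity congruent to $1$ modulo $4$ is equal to $1$.
\end{proof}

\section{The square root of $L(E_n,1)$}\label{sec:root}

Put $\chi_\nu(\alpha)=\leg\alpha\nu=\chi_m(\re\alpha+b\im\alpha)$. Since $2i$ is a square, $\chi_\nu(i)=\chi_m(2)$. Also $\chi_m(r)=\leg m{|r|}=1$, so $\chi_\nu(\bar\nu)=\chi_m(2r)=\chi_m(2)$. We first rewrite the theta series of $\chi_\nu$ in terms of $\PP$.

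\begin{lemma}\label{lem:dihedral}
For every $P\in\PP$ the coset $P_1$ contains a vector whose norm is a prime $\ell=N\lambda$ not dividing $m$, and $\Psi(P)=\leg{\bar\nu}\lambda$ depends only on $P$. One has the identity of power series
\begin{equation}\label{eq:odd}
\sum_{\alpha\equiv1\ (2)}\chi_\nu(\alpha)\,w^{N\alpha}=\sum_{P\in\PP}\Psi(P)\sum_{\xi\in P_1}w^{|\xi|^2}.
\end{equation}
If $m\equiv1\pmod8$, then also
\begin{equation}\label{eq:full}
\sum_{\alpha\in\OO}\chi_\nu(\alpha)\,w^{N\alpha}=\sum_{P\in\PP}\Psi(P)\sum_{\xi\in P}w^{|\xi|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The field $K(\sqrt\nu,\sqrt{\bar\nu})$ is dihedral of degree $8$ over $\Q$, and cyclic over $F=\Q(\sqrt{-m})$. The irreducible two-dimensional representation of its Galois group is induced from the character $\leg\nu\cdot$ of $K$, and also from a quartic character $\Psi$ of $F$. So these two characters have the same $L$-series. For ideals $\mathfrak a$ of $F$ of odd norm we have $\Psi(\mathfrak a)^2=\chi_{-4}(N\mathfrak a)$ and $\Psi(\bar{\mathfrak a})=\Psi(\mathfrak a)^{-1}$, once we know that $\Psi$ is unramified outside $2$. To check this, recall that quadratic reciprocity in $\OO$ \cite[Chapter 5]{Le} says that $\leg\nu\alpha=\chi_\nu(\alpha)$ for $\alpha\equiv1\pmod2$. So the conductor of $\leg\nu\cdot$ divides $2\nu$, and this character is $\chi_\nu$, of conductor $\nu$, when $m\equiv1\pmod8$. Since $K$ and $F$ have discriminants $-4$ and $-4m$, the conductor formula for induced representations shows that the conductor of $\Psi$ divides $2$, and is trivial when $m\equiv1\pmod8$.

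Under the usual dictionary between ideals and forms, ray classes of $F$ modulo $2$ correspond to isomorphism classes of pairs $(Q,Q_1)$. Here $Q$ is an oriented positive definite integral lattice of rank $2$ and determinant $m$, and $Q_1$ is one of the two cosets of $2Q$ whose vectors have odd norm. The integral ideals in the class correspond, with preservation of norms, to the vectors of $Q_1$ up to sign. All odd norms in $Q$ are congruent modulo $4$. If they are $3$ modulo $4$, then $\Psi=\pm i$ on the class, and its contribution to the $L$-series cancels that of the conjugate class. Call the other pairs \emph{good}; on them $\Psi=\pm1$.

We claim that $P\mapsto(P,P_1)$ is a bijection from $\PP$ to the set of classes of good pairs. Given a good pair, choose an oriented basis $x,y$ of $Q$ with $x\in Q_1$ and $(x,y)$ even. In the hermitian space $Q\otimes\CC$ consider $\Lambda'=Q\oplus(b+i)Q^*$. It is an $\OO$-module, because $(b^2+1)Q^*\subset Q\subset Q^*$. It is unimodular, hence isometric to $\OO^2$ by Hermite's reduction theory. The quotient $\Lambda'/\OO Q$ has order $m$ and is killed by $b-i$, so it is isomorphic to $\OO/\nu\OO$. Hence there is an isometry $\Lambda'\to\Lambda$ for which $\det(x,y)=\nu$, and it is unique up to the quaternion group $\mathrm{SU}_2(\OO)$. This group, taken modulo $\pm1$, permutes simply transitively the classes of $e_1,ie_1,e_2,ie_2$ in $\Lambda/2\Lambda$, which are the classes of norm $1$ modulo $4$. So up to sign exactly one such isometry makes $x\equiv e_1\pmod{2\Lambda}$. Then $y\equiv e_2$, since $\nu\equiv1$ and $(x,y)\equiv0\pmod2$. This constructs the inverse map.

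Every ray class contains infinitely many ideals $\mathfrak l$ of prime norm $\ell$. For a good class and $\ell\nmid m$, we have $\ell=N\lambda$, and the $\ell$-th coefficients of the two $L$-series give $\leg\nu\lambda+\leg{\bar\nu}\lambda=2\Psi(\mathfrak l)$. So $\Psi(P)$ is the value of $\Psi$ on the class of $P$. Comparing the coefficients of odd index now gives \eqref{eq:odd}, in which each ideal is counted twice on either side. If $m\equiv1\pmod8$, then $\Psi$ is a character of the class group, and each good $Q$ occurs twice in $\PP$. Comparing all coefficients gives \eqref{eq:full}, in which each ideal is counted four times. Both constant terms vanish, because $\chi_\nu$ and $\Psi$ are nontrivial.
\end{proof}

Next we identify two values of these series with the numerators in Theorem~\ref{thm:sign}. Let $\delta_m=1$ if $m\equiv1\pmod8$, and $\delta_m=i$ if $m\equiv5\pmod8$.

\begin{lemma}\label{lem:mixed}
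One has
\begin{align}
\vartheta_0\,\theta_{\chi_m}(\tau)&=\sqrt2\,\chi_m(b-1)\sum_{\alpha\in\OO}\chi_\nu(\alpha)(-1)^{N\alpha}e\Bigl(\frac{(b+i)N\alpha}{2m}\Bigr),\label{eq:mix1}\\
\vartheta_1\,\theta_{\chi_m}(\tau')&=\delta_m\,\chi_m(b-1)\sum_{\alpha\equiv1\ (2)}\chi_\nu(\alpha)\leg2{N\alpha}e\Bigl(\frac{(b+i)N\alpha}{8m}\Bigr).\label{eq:mix2}
\end{align}
\end{lemma}

\begin{proof}
Extend $\chi_m$ to $\Z[1/2]$ by reduction modulo $m$. For $\eta,\xi\in\{0,\frac12\}$ put
\[
F_{\eta,\xi}=\sum_{x\in\Z+\eta}\chi_m(x)e(x^2\tau+\xi x),\qquad G_{\eta,\xi}=\sum_{y\in\Z+\eta}e^{-\pi y^2}e(-\xi y).
\]
In $F_{\eta,\xi}G_{\eta',\xi'}$ write $x=my+u$. Then $e(by^2/2)=1$ and $x^2/m^2+y^2=2(y+u/2m)^2+u^2/2m^2$. Poisson summation in $y$ gives
\begin{equation}\label{eq:prod}
F_{\eta,\xi}G_{\eta',\xi'}=\frac1{\sqrt2}\sum_{\substack{u\in\Z+\eta-\eta'\\ w\in\Z+\xi-\xi'}}\chi_m(u)\,e\Bigl(\xi u+\eta'(w+m\xi-\xi')+\frac{uw}{2m}\Bigr)e^{-\pi(u^2+v^2)/2m^2},
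\end{equation}
where $v=bu-mw$. In $\OO[1/2]$ we have $\nu\mid u+iv$. Since $m^2\mid b^2+1$, we also have
\begin{equation}\label{eq:cong}
b\,\frac{u^2+v^2}{2m}\equiv uw\pmod m.
\end{equation}

Add the case of \eqref{eq:prod} in which all four parameters are $0$ to the case in which all are $\frac12$. As $G_{1/2,1/2}=0$, the left side is $\vartheta_0\theta_{\chi_m}(\tau)$. On the right the two summands differ by the factor $(-1)^{u+w}$, so only the terms with $u\equiv w\pmod2$ remain. They are parametrized by $u-iv=(1-i)\bar\nu\alpha$ with $\alpha\in\OO$. From $2u\equiv u-iv\pmod\nu$ we get $\chi_m(u)=\chi_m(b-1)\chi_\nu(\alpha)$. From \eqref{eq:cong} and $uw\equiv N\alpha\pmod 2$ we get $e(uw/2m)=(-1)^{N\alpha}e(bN\alpha/2m)$. This proves \eqref{eq:mix1}.

For \eqref{eq:mix2} take $(\eta,\xi)=(0,\frac12)$ and $(\eta',\xi')=(\frac12,0)$. Now $U=2u$, $V=2v$ and $W=2w$ are odd, and $U-iV=(1-i)\bar\nu\alpha$, where $\alpha$ runs over the elements of odd norm. As before, $\chi_m(u)=\chi_m(2)\chi_m(b-1)\chi_\nu(\alpha)$. By \eqref{eq:cong} and $V\equiv-mW\pmod8$, the phase in \eqref{eq:prod} is
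\[
i^{U+W+1}e(UW/8m)=i^{U-V+1}e(-UV/8)\,e(bN\alpha/8m).
\]
Write $\nu\bar\alpha=g_1+ig_2$, so that $U-V=-2g_2$ and $UV=g_1^2-g_2^2$. Then
\[
i^{U-V+1}e(-UV/8)=e(\pm1/8)\leg2{mN\alpha},
\]
with the upper sign for $\alpha\equiv1$ and the lower sign for $\alpha\equiv i\pmod2$. Combine the terms $\alpha$ and $i\alpha$, and note that $e(1/8)+\chi_\nu(i)e(-1/8)=\sqrt2\,\delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We use the classical expansions \cite[Theorem 1]{Tu}
\[
\eta(8z)\eta(16z)=\sum_{\substack{X\equiv1\ (4)\\ j\in\Z}}(-1)^je\bigl((X^2+8j^2)z\bigr)=\sum_{\substack{X\equiv1\ (4)\\ j\in\Z}}(-1)^{(X-1)/4+j}e\bigl((X^2+16j^2)z\bigr).
\]
By the first, $a(m)=0$ if $m\equiv5\pmod8$. If $m\equiv1\pmod8$, then $a(m)=\sum(-1)^j$, summed over $X^2+8j^2+8j'^2=m$ with $X\equiv 1\pmod 4$. The terms with $j\not\equiv j'\pmod2$ cancel, and in the others we put $Y=2(j+j')$ and $Z=2(j-j')$. Together with the second expansion, this gives
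\begin{equation}\label{eq:coef}
a(m)=\sum_\VV(-1)^{(Y+Z)/4}\quad\text{if }m\equiv1\pmod8,\qquad a'(m)=\sum_\VV(-1)^{(X-1+Z)/4}.
\end{equation}
For each $P\in\PP$ choose an adapted basis as in Proposition~\ref{prop:mult}, which is possible by Lemma~\ref{lem:dihedral}. Then
\begin{equation}\label{eq:key}
\frac{\Psi(P)}{I(P)}=\frac{(-1)^{a_2/2}}{I(\nu)}=\frac{(-1)^{(s+Y)/4}}{I(\nu)}.
\end{equation}

\emph{The value at $\tau$.} If $m\equiv5\pmod8$, then $\chi_\nu(i)=-1$, so \eqref{eq:mix1} vanishes, as does $a(m)$. Let $m\equiv1\pmod8$, so that $4\mid s$. Since $|jx+j'y|^2\equiv j+j'\pmod2$, we deduce from \eqref{eq:sim} and Lemma~\ref{lem:exp}, and then from \eqref{eq:half} and Lemma~\ref{lem:plucker}, that
\[
\sum_{\xi\in P}(-1)^{|\xi|^2}e\Bigl(\frac{(b+i)|\xi|^2}{2m}\Bigr)=\frac{\vartheta((x+y)/2)}{I(P)}=\frac{(-1)^{(s+Z)/4}\,\vartheta_1^2}{I(P)}.
\]
By \eqref{eq:full}, \eqref{eq:key} and \eqref{eq:coef}, the sum in \eqref{eq:mix1} equals $a(m)\vartheta_1^2/I(\nu)$. The first formula now follows from $\sqrt2\,\vartheta_1^2=\vartheta_0^2$ and \eqref{eq:denom}.

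\emph{The value at $\tau'$.} For $\xi=jx+2j'y$ with $j$ odd, we have $|\xi|^2\equiv|x|^2+4j'\pmod8$. So \eqref{eq:sim} and Lemma~\ref{lem:exp} give
\begin{equation}\label{eq:even}
\sum_{\xi\in P_1}\leg2{|\xi|^2}e\Bigl(\frac{(b+i)|\xi|^2}{8m}\Bigr)=\leg2{|x|^2}\frac{\vartheta(\gamma/2)}{I(P)},\qquad\gamma=x+(b+i)y^*.
\end{equation}
Here $y^*=(-\bar x_2,\bar x_1)/\bar\nu$. Put $\beta=(b+i)/\bar\nu$, so that $\beta\equiv i\pmod2$ and $\beta^2\equiv-\nu^2/m^2\pmod{16}$. Then $\gamma_1=x_1-\beta\bar x_2\equiv1$ and $\gamma_2=x_2+\beta\bar x_1\equiv i\pmod2$. With $D=x_1^2-x_2^2$ we have
\[
\gamma_1^2-\gamma_2^2=(D+\bar D)-(\beta^2+1)\bar D-4\beta\re(x_1\bar x_2).
\]
Since $D\equiv-\beta^2\equiv1\pmod4$, the imaginary part is congruent to $2s+4a_3$ modulo $16$. By \eqref{eq:half}, $\vartheta(\gamma/2)=e(-s/8)(-1)^{a_3/2}\vartheta_1^2$. Moreover $\leg2{|x|^2}=(-1)^{(a_2+a_3+a_4)/2}$. By \eqref{eq:key}, \eqref{eq:denom} and Lemma~\ref{lem:plucker}, the product of \eqref{eq:even} and $\Psi(P)$ is therefore
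\[
(-1)^{a_4/2}\,\frac{e(-s/8)\,\vartheta_1^2}{I(\nu)}=(-1)^{Z/4}\,\vartheta_1\,\theta(m\tau').
\]
Now \eqref{eq:mix2} and \eqref{eq:odd} yield
\[
\theta_{\chi_m}(\tau')=\delta_m\,\chi_m(b-1)\,\theta(m\tau')\sum_\VV(-1)^{Z/4}.
\]
On $\VV$ we have $X^2\equiv m$ or $m-4\pmod{16}$, according as $m\equiv1$ or $5\pmod8$. Hence $\delta_m=i^{(m-1)/4}(-1)^{(X-1)/4}$, and the second formula follows from \eqref{eq:coef}.
\end{proof}

\section{Orders of mock Heegner zeros}\label{sec:zeros}

We return to an arbitrary square-free $n$. Let $F_n(z)$ be the function obtained from $\Theta_0(n)$ by replacing every $\tau_t$ with $\tau_t+z$; it is holomorphic near $z=0$. When $q=1$ it is a translate of $\theta_{\chi_m}$, and a zero at $z=0$ is a mock Heegner zero in the sense of \cite[Section 7]{GYY}.

\begin{corollary}
The order of $F_n$ at $z=0$ is the infimum of the integers $j\ge0$ with $L_{2j}(n,2j+1)\ne0$.
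\end{corollary}

\begin{proof}
The polynomial $\He_{2j}(x)$ has exact degree $j$ in $x^2$. So $\Theta_{2j}(n)$ is a linear combination of $F_n(0),\dots,F_n^{(j)}(0)$ in which the last coefficient is nonzero. Now apply Theorem~\ref{thm:all}.
\end{proof}

For $q=1$, the computations in \cite[Section 7]{GYY} suggest that the zero is simple when $n\equiv5\pmod8$, and double when $n\equiv1\pmod8$ is congruent; in the latter case the order is shown there to be at least $2$. By the corollary, the two observations are equivalent to $L_2(n,3)\ne0$ and $L_4(n,5)\ne0$, respectively.

\begin{remark}\label{rem:open}
We have $|I(\nu)|^{-2}=\sqrt m$, and Gauss's identity says that $\varpi=\pi\vartheta_1^2$. So for $q=1$, Theorems~\ref{thm:all} and~\ref{thm:sign} together with \eqref{eq:denom} give a proof of \eqref{eq:tunnell} which avoids Waldspurger's theorem. For general $m$, Theorem~\ref{thm:all} and \eqref{eq:tunnell} give
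\[
|\Theta_0(m)|=2^{-\omega(q)/2}(mq)^{1/4}\vartheta_0\,|a(m)|,\qquad
|\Theta_0(2m)|=2^{-\omega(q)/2}(mq)^{1/4}\vartheta_1\,|a'(m)|.
\]
Thus a computation of $\Theta_0(n)$ to low precision decides whether $L(E_n,1)=0$. We have not been able to remove the absolute values when $q>1$. The construction of $\PP$ requires $m$ to be a sum of two squares.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEW} M. Aka, M. Einsiedler and A. Wieser, \emph{Planes in four-space and four associated CM points}, Duke Math. J. \textbf{171} (2022), 1469--1529.

\bibitem{Cox} D. A. Cox, \emph{The arithmetic-geometric mean of Gauss}, Enseign. Math. \textbf{30} (1984), 275--330.

\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GYY} X. Guo, D. Ye and H. Yin, \emph{Central $L$ values of congruent number elliptic curves}, arXiv:2505.13133.

\bibitem{He} E. Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. \textbf{97} (1927), 210--242.

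\bibitem{Ho} K. Hopkins, \emph{Split-CM points and central values of Hecke $L$-series}, arXiv:1005.1240.

\bibitem{Ko} N. Koblitz, \emph{Introduction to Elliptic Curves and Modular Forms}, 2nd ed., Springer, 1993.

\bibitem{Le} F. Lemmermeyer, \emph{Reciprocity Laws: From Euler to Eisenstein}, Springer, 2000.

\bibitem{Mu} D. Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser, 1983.

\bibitem{MS} A. Murase and T. Sugano, \emph{Local theory of primitive theta functions}, Compositio Math. \textbf{123} (2000), 273--302.

\bibitem{Pa} A. Pacetti, \emph{A formula for the central value of certain Hecke $L$-functions}, J. Number Theory \textbf{113} (2005), 339--379.

\bibitem{RV} F. Rodriguez Villegas, \emph{On the square root of special values of certain $L$-series}, Invent. Math. \textbf{106} (1991), 549--573.

\bibitem{RVY} F. Rodriguez Villegas and T. Yang, \emph{Central values of Hecke $L$-functions of CM number fields}, Duke Math. J. \textbf{98} (1999), 541--564.

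\bibitem{RVZ} F. Rodriguez Villegas and D. Zagier, \emph{Square roots of central values of Hecke $L$-series}, in: Advances in Number Theory, Oxford University Press, 1993, 81--99.

\bibitem{Ro} E. Rosu, \emph{Central values of $L$-functions of cubic twists}, arXiv:1711.03200.

\bibitem{SA} J. Soto-Andrade, \emph{Geometrical Gel'fand models, tensor quotients, and Weil representations}, Proc. Sympos. Pure Math. \textbf{47}, Part 2 (1987), 305--316.

\bibitem{Tu} J. B. Tunnell, \emph{A classical Diophantine problem and modular forms of weight $3/2$}, Invent. Math. \textbf{72} (1983), 323--334.

\bibitem{Y1} T. Yang, \emph{Theta functions and Hecke $L$-functions}, J. Reine Angew. Math. \textbf{485} (1997), 25--53.

\bibitem{Y2} T. Yang, \emph{Eigenfunctions of the Weil representation of unitary groups of one variable}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2393--2407.

\end{thebibliography}

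\end{document}
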